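\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Berk}{{\mathbf P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\hhat}{\widehat{h}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The P\'olya-Carlson dichotomy for rational maps]{The P\'olya-Carlson dichotomy for postcritically infinite rational maps in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

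\begin{abstract}
Let $f$ be a separable rational map of degree $d\geq 2$ over an algebraically closed field of characteristic $p$, and assume that some critical point of $f$ has an infinite orbit. We prove that the Artin-Mazur zeta function of $f$ is rational if $f$ has no parabolic cycle, and that otherwise it is meromorphic in the unit disk with the unit circle as a natural boundary. Among separable rational maps, such a dichotomy was known only for the dynamically affine ones. The proof combines the P\'olya-Carlson theorem with two estimates that come from potential theory on the Berkovich line: $f$ has $O((\log N)^2)$ parabolic cycles of period at most $N$, and the number of distinct fixed points of $f^n$ differs from $d^n$ by $e^{o(n)}$ at most. As an application, we treat every polynomial of degree less than $p$ that cannot be defined over a finite field, and we show that it has only finitely many parabolic cycles.
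\end{abstract}

\maketitle

\section{The P\'olya-Carlson dichotomy for rational maps}
We fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. Our starting point is the classical theorem of P\'olya and Carlson \cite{Car21}:

\begin{theorem}\label{thm:PC}
Suppose that a power series with integer coefficients converges in the open unit disk and extends holomorphically across some point of the unit circle. Then it is a rational function, and its poles are roots of unity.
\end{theorem}

Let $f\in k(x)$ have degree $d\geq 2$, and let $N_n(f)$ be the number of distinct fixed points of the iterate $f^n$ in $\bP^1(k)$. The Artin-Mazur zeta function \cite{AM65} of $f$ is
$$\zeta_f(z)=\exp\left(\sum_{n=1}^{\infty}\frac{N_n(f)}{n}z^n\right).$$
The word period always means exact period. A cycle of $f$, and each of its points, is called \emph{parabolic} if its multiplier is a root of unity. If $f$ is inseparable then all multipliers vanish and $N_n(f)=d^n+1$, so only separable maps are of interest. A separable map is \emph{postcritically finite} if each of its critical points has a finite forward orbit. Here is our main result.

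\begin{theorem}\label{thm:main 1}
Let $f\in k(x)$ be a separable map of degree $d\geq 2$ that is not postcritically finite.
\begin{itemize}
\item[(a)] If $f$ has no parabolic cycle, then $\displaystyle\zeta_f(z)=\frac{1}{(1-z)(1-dz)}$.
\item[(b)] If $f$ has a parabolic cycle, then $(1-dz)\zeta_f(z)$ extends to a holomorphic function without zeros in the open unit disk, and it has no meromorphic continuation across any point of the unit circle. In particular, $\zeta_f(z)$ is neither algebraic nor D-finite.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) is immediate, and the content of the theorem is part (b). There is no restriction on $p$ or $d$, and wild ramification is allowed. In part (b) the radius of convergence of $\zeta_f$ is $1/d$, and the only singularity in the unit disk is a simple pole at $1/d$. Thus the natural boundary is not the circle of convergence, where it lies in the dichotomy proposed by Bell, Miles, and Ward \cite{BMW14} for group automorphisms.
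\end{remark}

\begin{remark}
Every separable map over $\Fpbar$ is postcritically finite. Hence Theorem~\ref{thm:main 1} says nothing about Bridy's conjecture \cite{Bri16} that these maps have transcendental zeta functions, and we do not prove that conjecture. For polynomials of degree less than $p$, maps conjugate to one over $\Fpbar$ are the only ones left out; see Section~\ref{sec:app}.
\end{remark}

\begin{remark}
The infinite critical orbit is used only to produce a place at which the Lyapunov exponent of $f$ is positive. By Lemma~\ref{lem:Lyapunov}, Theorem~\ref{thm:main 1} and Theorem~\ref{thm:main 2} below therefore hold also for a postcritically finite map whose Lyapunov exponent is non-zero at some place.
\end{remark}

Over $\C$, Hinkkanen \cite{Hin94} shows that $\zeta_f$ is always rational. His proof rests on Fatou's theorem that there are only finitely many parabolic cycles. In characteristic $p$, Bridy \cite{Bri12,Bri16} decides between rationality and transcendence for dynamically affine maps, namely power maps, Chebyshev polynomials, Latt\`es maps, and additive and subadditive polynomials. Byszewski, Cornelissen, and Houben \cite{BCH20} strengthen transcendence to the existence of a natural boundary. Results of the same type are proved for abelian varieties by Byszewski-Cornelissen \cite{BC18} and Baril Boudreau-Holmes-Nguyen \cite{BHN23}, and for linear maps on positive characteristic tori by Bell, Gunn, Nguyen, and Saunders \cite{BGNS22}, whose paper prompted the present one. In all this work on characteristic $p$, a group structure supplies a formula for the number of periodic points. The case of rational maps that are not dynamically affine is raised as an open problem in \cite{Bri16} and \cite[Section~1]{BCH20}, and as far as we know no such map has been shown to have an irrational zeta function. Separable dynamically affine maps are postcritically finite, so none of them is among the maps in Theorem~\ref{thm:main 1}.

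An example shows what replaces the group structure. Let $p\geq 5$, let $t\in k$ be transcendental over $\F_p$, and let $f(x)=x^3+tx^2+x$. Choose an absolute value on the algebraic closure of $\F_p(t)$ with $\vert t\vert>1$. The disk $\vert x\vert\leq \vert t\vert^{-1}$ is mapped into itself. A point outside it with a bounded orbit satisfies $\vert x\vert\leq 1$ or $\vert x+t\vert<\vert t\vert$, and in both cases $\vert f'(x)\vert>1$. So a parabolic point lies in this disk together with all its conjugates. Its norm belongs to $\F_p[t]$ and has absolute value less than $1$, hence $0$ is the only parabolic point. Lindahl and Rivera-Letelier \cite[Theorem~E]{LRL16} show that, for $p$ odd and $a\neq 0$, $b\neq a^2$, the $n$-th iterate of $x+ax^2+bx^3$ has multiplicity $1+(1+p+\cdots+p^j)$ at the fixed point $0$, where $p^j$ is the largest power of $p$ dividing $n$. It follows that
$$\zeta_f(z)=\frac{1}{1-3z}\prod_{j=1}^{\infty}\left(1-z^{p^j}\right).$$

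For a general map we cannot locate the parabolic cycles or compute their multiplicities. Each parabolic cycle makes an irregular contribution to $N_n(f)$, and the difficulty is to rule out that infinitely many of these contributions add up to something regular. This is done by our second result.

\begin{theorem}\label{thm:main 2}
Let $f$ be as in Theorem~\ref{thm:main 1}.
\begin{itemize}
\item[(a)] For $N\geq 2$, the number of parabolic points of period at most $N$ is $O(N\log N)$, and they form $O((\log N)^2)$ cycles.
\item[(b)] For every $\epsilon>0$ we have $N_n(f)=d^n+O(e^{\epsilon n})$. If $f$ has only finitely many parabolic cycles, then $N_n(f)=d^n+O(n)$.
\end{itemize}
\end{theorem}

Both parts fail for $x+x^p$: all its finite cycles are parabolic, and $N_n=2$ whenever $n$ is a power of $p$.

For part (a), we work at a place where $f$ is expanding on average. A large Galois stable set of periodic points is equidistributed there, so it can consist of parabolic points only if it comes very close to a critical point. The comparison of multipliers with a Lyapunov exponent through Galois equidistribution appears in work of Huguin \cite{Hug23}. Our energy estimate is a variant of those of Favre and Rivera-Letelier \cite{FRL06} and Baker \cite{Bak06}, and we apply it to a function with a logarithmic pole, as is done for integral preperiodic points in \cite{Pet08,You22}. For part (b), the multiplicity of a long cycle is bounded by the local degrees of $f$ on the boundary of its Fatou components. The multiplicity of a short cycle is bounded by means of a non-parabolic periodic point in the same Fatou component at some place, or by the product formula when there is no such point. A link between multiplicities and nearby periodic points is also the theme of \cite{LRL16}.

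Section~\ref{sec:prelim} collects what we need about multiplicities, Green functions, Lyapunov exponents, and Fatou components. Section~\ref{sec:proof} proves Theorem~\ref{thm:main 2} and deduces Theorem~\ref{thm:main 1} from it. Section~\ref{sec:app} contains the application to polynomials.

\section{Preliminary results}\label{sec:prelim}
In this section $f\in k(x)$ is a separable map of degree $d\geq 2$. The letter $C$ denotes a positive constant that may change from line to line. Our references for the Berkovich line are \cite{BR10,Ben19,FRL10}.

\subsection{Multiplicities of fixed points}
Let $M_n(x)$ be the multiplicity of $x\in\bP^1(k)$ as a fixed point of $f^n$, with $M_n(x)=0$ if $f^n(x)\neq x$. These numbers add up to $d^n+1$, so
\begin{equation}\label{eq:Delta}
\Delta_n:=d^n+1-N_n(f)=\sum_{x:\ M_n(x)\geq 2}(M_n(x)-1).
\end{equation}

\begin{lemma}\label{lem:local}
We have $M_n(x)\geq 2$ if and only if $x$ is parabolic and $mr\mid n$, where $m$ is the period of $x$ and $r$ is the order of its multiplier. In this case $M_{n\ell}(x)=M_n(x)$ when $p\nmid \ell$, and $M_{np}(x)>M_n(x)$.
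\end{lemma}
\begin{proof}
A fixed point of $f^n$ is multiple exactly when the derivative of $f^n$ there is $1$. If $f^n(u)=u+au^M+\cdots$ in a local coordinate, with $a\neq 0$ and $M\geq 2$, then $f^{n\ell}(u)=u+\ell au^M+\cdots$.
\end{proof}

\subsection{Green functions and the product formula}
Let $K\subset k$ be a finitely generated field over which $f$ and each of its critical points are defined. We assume that $K$ is infinite, which is automatic if $f$ is not postcritically finite. Then $K$ is a finite extension of a rational function field $\F_p(t_1,\ldots,t_s)$ with $s\geq 1$. By the places of $K$ we mean the extensions of the places attached to the irreducible polynomials and to the total degree. We normalize the absolute values so that $\prod_v\vert a\vert_v=1$ for $a\in K^*$; see \cite[Section~1.4]{BG06}. As the constant field is finite, $\bP^1(K)$ has only finitely many points of bounded height. For each $v$ we fix an embedding of $\Kbar$ into $\C_v$, the completion of an algebraic closure of $K_v$.

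A subset of $\bP^1(\Kbar)$ is \emph{Galois stable} if it is stable under $\Aut(\Kbar/K)$. A non-zero element fixed by this group has a $p^j$-th power in $K$, so it satisfies the product formula. Thus points that are inseparable over $K$ cause no trouble.

Fix $v$; we drop it from the notation when convenient. Let $\Berk_v$ be the Berkovich projective line over $\C_v$. The points of $\bP^1(\C_v)$ are called classical, and $[x]$ is the Dirac mass at $x$. We write $X,Y,\ldots\in\C_v^2$ for lifts of classical points $x,y,\ldots$, and $\Vert\cdot\Vert$ for the maximum norm. The chordal metric $\delta(x,y)=\vert X\wedge Y\vert/(\Vert X\Vert\Vert Y\Vert)$ extends to the spherical kernel $\delta:\Berk_v\times\Berk_v\to[0,1]$, which is symmetric, continuous in each variable, and satisfies the ultrametric inequality. The number $\diam(x)=\delta(x,x)$ vanishes exactly at the classical points. For $s\geq 0$ put
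$$B(x,s)=\{y\in\Berk_v:\ \delta(x,y)\leq e^{-s}\}.$$
For a given $s$, two such sets are equal or disjoint; let $\mathcal B_s$ be the collection of the non-empty ones. For signed Radon measures $\rho,\rho'$ and $T>0$, Fubini's theorem gives
\begin{equation}\label{eq:pairing}
\langle\rho,\rho'\rangle_T:=\iint\min\{T,-\log\delta(x,y)\}\,d\rho(x)\,d\rho'(y)=\int_0^T\sum_{B\in\mathcal B_s}\rho(B)\rho'(B)\,ds.
\end{equation}
So this pairing is positive semidefinite and satisfies the Cauchy-Schwarz inequality.

Let $\mu=\mu_v$ be the equilibrium measure of $f$. It is an invariant and ergodic probability measure whose support is the Julia set, and there is $\kappa>0$ such that
\begin{equation}\label{eq:Holder}
\mu(B(x,s))\leq Ce^{-\kappa s}\quad\text{for all $x$ and $s$;}
\end{equation}
see \cite[Th\'eor\`eme~A and Section~3]{FRL10}. The potential $U(x)=-\int\log\delta(x,y)\,d\mu(y)$ is continuous and non-negative. Put $I=\int U\,d\mu$. The Arakelov-Green function
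\begin{equation}\label{eq:g}
g_v(x,y)=-\log\delta(x,y)-U(x)-U(y)+I
\end{equation}
is bounded below, and $\int g_v(x,y)\,d\mu(y)=0$ for every $x$. Fix a homogeneous lift $F$ of $f$ over $K$ and put $H_v(X)=\lim d^{-n}\log\Vert F^n(X)\Vert$. By \cite[Section~10.2]{BR10}, the function $U(x)+H_v(X)-\log\Vert X\Vert$ is constant on classical points, and for distinct classical points
\begin{equation}\label{eq:g explicit}
g_v(x,y)=-\log\vert X\wedge Y\vert_v+H_v(X)+H_v(Y)-\frac{\log\vert\Res F\vert_v}{d(d-1)}.
\end{equation}

Let $S$ be a finite set of places outside which $F$ has integral coefficients and unit resultant. For $v\notin S$, the Julia set consists of the Gauss point, $U=0$, and $g_v=-\log\delta\geq 0$. We use the same $\kappa$ for all $v\in S$.

The canonical height $\hhat(x)=\sum_vH_v(X)$ of $x\in\bP^1(K)$ is non-negative and satisfies $\hhat(f(x))=d\hhat(x)$. By the finiteness property above, it vanishes exactly when $x$ is preperiodic. Let $a\neq b$ be points of $\bP^1(K)$ and let $Z$ be a finite Galois stable set of periodic points with $a\notin Z$. Then
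\begin{equation}\label{eq:global}
\begin{gathered}
\sum_v g_v(a,b)=\hhat(a)+\hhat(b),\qquad \sum_v\sum_{x\in Z}g_v(x,a)=\vert Z\vert\,\hhat(a),\\
\sum_v\sum_{x\neq y\in Z}g_v(x,y)=0.
\end{gathered}
\end{equation}
This follows from \eqref{eq:g explicit} and the product formula, on using the lifts $(x,1)$ and $(1,0)$ and noting that $H_v(X)=\log\vert\beta\vert_v/(d^n-1)$ when $F^n(X)=\beta X$.

\subsection{Lyapunov exponents}
The chordal derivative
$$f^{\#}(x)=\vert f'(x)\vert\,\frac{\max\{1,\vert x\vert\}^2}{\max\{1,\vert f(x)\vert\}^2}$$
extends continuously to $\Berk_v$. Its product over a classical cycle is the absolute value of the multiplier. The Lyapunov exponent of $f$ at $v$ is $L_v=\int\log f^{\#}\,d\mu_v$. Let $c_1,\ldots,c_{2d-2}$ be the critical points, repeated according to their multiplicity in the ramification divisor. Parts (a) and (b) of the next lemma are forms of DeMarco's formula \cite{DeM03}, see also \cite{GOV20}; for part (c), compare \cite{FRL25}. We give the short proof to make clear that it is valid in characteristic $p$.

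\begin{lemma}\label{lem:Lyapunov}
\begin{itemize}
\item[(a)] For $x\in\Berk_v$ we have
$$\log f^{\#}(x)=L_v-\sum_{j}g_v(x,c_j)+2U(x)-2U(f(x)).$$
\item[(b)] We have $\sum_vL_v=\sum_j\hhat(c_j)$. In particular, if $f$ is not postcritically finite then $L_v>0$ for some $v$.
\item[(c)] If $L_v>0$ then $\mu_v$ is carried by the classical points.
\end{itemize}
\end{lemma}
\begin{proof}
Write $f=P/Q$ with $(P,Q)=F(x,1)$. The binary form $W$ of degree $2d-2$ with $W(x,1)=P'Q-PQ'$ factors as $W(X)=\prod_j(X\wedge C_j)$ for suitable lifts $C_j\in K^2$ of the $c_j$, and $f^{\#}(x)=\vert W(X)\vert\,\Vert X\Vert^2/\Vert F(X)\Vert^2$. Substituting \eqref{eq:g explicit} and using $H_v(F(X))=dH_v(X)$, we obtain the formula in (a) with the constant
$$\sum_jH_v(C_j)-\frac{2}{d}\log\vert\Res F\vert_v$$
in place of $L_v$, first at classical points and then everywhere by continuity. Integration against $\mu_v$ shows that this constant is $L_v$. Summation over $v$ gives (b).

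Let $\xi$ be a non-classical point. We claim that
\begin{equation}\label{eq:diam}
\diam(f(\xi))\geq f^{\#}(\xi)\diam(\xi).
\end{equation}
After isometric changes of coordinates, $\xi$ and $f(\xi)$ lie in the closed unit disk. For $b\in\C_v$, the function $f'/(f-b)$ is a sum of terms $\pm1/(x-a)$, so $\vert f'\vert_\xi\diam(\xi)\leq\vert f-b\vert_\xi$. The infimum over $b$ gives \eqref{eq:diam}. If $L_v>0$, Birkhoff's theorem shows that $\prod_{i<n}f^{\#}(f^i(\xi))\to\infty$ for $\mu_v$-almost every $\xi$. Diameters are at most $1$, so such a point is classical by \eqref{eq:diam}.
\end{proof}

\subsection{Indifferent Fatou components}
We need the following consequence of Rivera-Letelier's classification of periodic Fatou components \cite{RL03}. It is proved over an arbitrary complete algebraically closed non-archimedean field in \cite[Chapter~9]{Ben19}.

\begin{theorem}\label{thm:RL}
Let $x$ be a classical periodic point whose multiplier has absolute value $1$. Then $x$ lies in a component $\Omega_v(x)$ of the Berkovich Fatou set, and this component is the complement of finitely many disjoint closed disks. Its boundary points are periodic points of type II in the Julia set. The map $f$ sends $\Omega_v(x)$ onto $\Omega_v(f(x))$ with degree one, and it sends $\partial\Omega_v(x)$ bijectively onto $\partial\Omega_v(f(x))$.
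\end{theorem}

This applies to a parabolic point at every place. Let $\Omega$ be such a component. For a classical point $u\in\Omega$, let $\omega_{v,u}$ be the harmonic measure of $\Omega$ at $u$, a probability measure on the finite set $\partial\Omega$. As $\mu_v(\Omega)=0$, the function $g_v(\cdot,y)$ is harmonic on $\Omega\setminus\{y\}$. The Poisson formula \cite[Chapter~7]{BR10} gives, for $y\in\Berk_v\setminus\{u\}$,
\begin{equation}\label{eq:Poisson}
g_v(u,y)-\int g_v(\xi,y)\,d\omega_{v,u}(\xi)=
\begin{cases}
G_\Omega(u,y)&\text{if $y\in\Omega$,}\\
0&\text{if $y\notin\Omega$.}
\end{cases}
\end{equation}
Here $G_\Omega(\cdot,y)$ is the Green function of $\Omega$ with pole $y$, a continuous function from $\Omega$ to $(0,\infty]$.

\begin{lemma}\label{lem:not identity}
Let $\xi$ be a type II point of the Julia set that corresponds, in some affine coordinate $x$, to a disk of radius $r$. Then $\vert f^n(x)-x\vert_\xi\geq r$ for every $n\geq 1$.
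\end{lemma}
\begin{proof}
We may assume that $\xi$ is the Gauss point. Suppose that $h=f^n(x)-x$ satisfies $\vert h\vert_\xi<1$, and let $a_1,\ldots,a_s$ be its poles in the closed unit disk. For $\rho<1$ close to $1$, the open neighborhood
$$V=\{\vert x\vert<1/\rho\ \text{and}\ \vert x-a_i\vert>\rho\ \text{for all $i$}\}$$
of $\xi$ contains no pole of $h$, and $\vert h\vert<\rho$ on $V$ by continuity and the maximum principle. Then $f^n(V)\subset V$, which puts $\xi$ in the Fatou set, a contradiction.
\end{proof}

Let $\deg_\xi f$ denote the local degree of $f$ at $\xi$. For a parabolic point $x$, put
$$w_v(x)=1+\sum_{\xi\in\partial\Omega_v(x)}(\deg_\xi f-1).$$
The next proof follows Rivera-Letelier's count of the fixed points in an indifferent component \cite{RL03}.

\begin{lemma}\label{lem:boundary degrees}
For every parabolic point $x$ and every $n\geq 1$, we have $w_v(x)\leq d$ and
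$$M_n(x)\leq 1+\prod_{i=0}^{n-1}w_v(f^i(x)).$$
\end{lemma}
\begin{proof}
Choose a coordinate $u$ in which $x=\infty$. The complement of $\Omega=\Omega_v(x)$ is a disjoint union of bounded closed disks $E_\xi$ with $\xi\in\partial\Omega$.

For the first inequality, choose a coordinate on the target in which $f(x)=\infty$. Since $f$ has degree one on $\Omega$, its tangent map at $\xi\in\partial\Omega$ has a simple pole at $\infty$, and hence $\deg_\xi f-1$ finite poles. So $f$ has at least $\deg_\xi f-1$ poles in $E_\xi$. It has one more pole at $x$, and thus $w_v(x)\leq d$.

For the second inequality we may assume $M_n(x)\geq 2$. The only pole of $f^n$ in $\Omega$ is $\infty$, so $h=f^n(u)-u$ has no pole in $\Omega$ and vanishes to order $M_n(x)-2$ at $\infty$. For $\xi\in\partial\Omega$, identify $E_\xi$ with the closed unit disk by an affine map, and let $\widetilde h_\xi\neq 0$ be the reduction of a suitable scalar multiple of $h$. The number of poles minus the number of zeros of $h$ in $E_\xi$ is $\ord_\infty\widetilde h_\xi$. Therefore
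$$M_n(x)-2\leq\sum_{\xi\in\partial\Omega}\ord_\infty\widetilde h_\xi.$$
If $f^n(\xi)\neq\xi$, the disks $E_\xi$ and $E_{f^n(\xi)}$ are disjoint and $\widetilde h_\xi$ is constant. If $f^n(\xi)=\xi$, let $\varphi$ be the tangent map of $f^n$ at $\xi$. It is not the identity by Lemma~\ref{lem:not identity}, so we may take $\widetilde h_\xi=\varphi(u)-u$. As $\varphi$ fixes $\infty$, this function has at most $\deg_\xi f^n-1$ finite poles. In both cases $\ord_\infty\widetilde h_\xi\leq\deg_\xi f^n-1$. With $a_i(\xi)=\deg_{f^i(\xi)}f-1\geq 0$, we get
$$M_n(x)-2\leq\sum_{\xi}\left(\prod_{i=0}^{n-1}(1+a_i(\xi))-1\right)\leq\prod_{i=0}^{n-1}\Big(1+\sum_\xi a_i(\xi)\Big)-1.$$
The $i$-th factor on the right is $w_v(f^i(x))$ by Theorem~\ref{thm:RL}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main 1} and Theorem~\ref{thm:main 2}}\label{sec:proof}
Now assume that $f$ is not postcritically finite. By Lemma~\ref{lem:Lyapunov} we may fix a place $v_0$ with $L_{v_0}>0$. The measure $\mu_{v_0}$ is carried by the classical points, and so $v_0\in S$.

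Let $Z$ be a Galois stable set of $D\geq 2$ periodic points, and put $T=\kappa^{-1}\log D$. For $v\in S$ define
$$\nu_v=\sum_{x\in Z}[x]-D\mu_v,\qquad E_v=\langle\nu_v,\nu_v\rangle_T,\qquad R_v=\sum_{x\neq y\in Z}\big(-\log\delta_v(x,y)-T\big)^+,$$
where $a^+=\max\{a,0\}$. Both $E_v$ and $R_v$ are non-negative. We also write $U_T(x)=\langle[x],\mu\rangle_T$ and $I_T=\langle\mu,\mu\rangle_T$. By \eqref{eq:Holder},
\begin{equation}\label{eq:truncation}
0\leq U(x)-U_T(x)=\int_T^\infty\mu(B(x,s))\,ds\leq\frac{C}{D},\qquad 0\leq I-I_T\leq\frac{C}{D}.
\end{equation}

\begin{lemma}\label{lem:energy}
For $v\in S$ we have $E_v+R_v\leq CD\log D$, with $C$ independent of $Z$.
\end{lemma}
\begin{proof}
Expanding $E_v$ and using \eqref{eq:g}, we find that $\sum_{x\neq y}g_v(x,y)$ equals
$$E_v+R_v-DT-2D\sum_{x\in Z}(U-U_T)(x)+2\sum_{x\in Z}U(x)+D^2(I-I_T)-DI.$$
By \eqref{eq:truncation} this is at least $E_v+R_v-CD\log D$. The corresponding sums for $v\notin S$ are non-negative, and the total over all places is $0$ by \eqref{eq:global}.
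\end{proof}

\begin{corollary}\label{cor:equidistribution}
Let $V\subset\Berk_{v_0}$ be open and let $\epsilon>0$. If $D$ is large enough in terms of $V$ and $\epsilon$, then $\vert Z\cap V\vert\geq(\mu_{v_0}(V)-\epsilon)D$.
\end{corollary}
\begin{proof}
We work at $v_0$. As $\mu$ is a Radon measure carried by the classical points, there are classical points $a_1,\ldots,a_J$ and a number $s\geq 1$ such that the sets $A_t=\bigcup_jB(a_j,t)$ satisfy $A_{s-1}\subset V$ and $\mu(A_s)\geq\mu(V)-\epsilon/2$. For $s-1\leq t\leq s$ we have
$$\vert Z\cap V\vert\geq D\mu(A_t)+\nu(A_t)\geq D\mu(A_s)-\Big(J\sum_{B\in\mathcal B_t}\nu(B)^2\Big)^{1/2}.$$
When $T\geq s$, integration over $t$ gives $\vert Z\cap V\vert\geq D\mu(A_s)-\sqrt{JE_{v_0}}$. The last term is $o(D)$ by Lemma~\ref{lem:energy}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main 2}(a)}

\begin{proposition}\label{prop:count}
Let $Z$ be a Galois stable finite union of parabolic cycles. Let $\Lambda\geq 2$ be such that $\delta_{v_0}(x,c)\geq e^{-\Lambda}$ for every $x\in Z$ and every critical point $c$. Then $\vert Z\vert\leq C\Lambda\log\Lambda$, with $C$ independent of $Z$ and $\Lambda$.
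\end{proposition}
\begin{proof}
We work at $v_0$ and assume $D=\vert Z\vert\geq 2$. The sum of $\log f^{\#}$ over a parabolic cycle is $0$. So Lemma~\ref{lem:Lyapunov}(a) gives
\begin{equation}\label{eq:balance}
DL_{v_0}=\sum_j\sum_{x\in Z}g(x,c_j).
\end{equation}
Let $c$ be a critical point. By \eqref{eq:g} and \eqref{eq:truncation},
$$\sum_{x\in Z}g(x,c)\leq\langle[c]-\mu,\nu\rangle_T+\sum_{x\in Z}\big(-\log\delta(x,c)-T\big)^++C.$$
By the Cauchy-Schwarz inequality and Lemma~\ref{lem:energy}, the first term on the right is at most $\sqrt{(T+I)E_{v_0}}\leq C\sqrt{D}\log D$.

The second term equals $\int_T^\infty n(s)\,ds$, where $n(s)=\vert Z\cap B(c,s)\vert$. We have $n(s)=0$ for $s>\Lambda$. Two points of $B(c,s)$ are at distance at most $e^{-s}$, so $\int_T^\infty n(s)(n(s)-1)\,ds\leq R_{v_0}$. Hence
$$\int_T^\infty n(s)\,ds\leq\Lambda+\int_T^\infty(n(s)-1)^+\,ds\leq\Lambda+\sqrt{\Lambda R_{v_0}}.$$
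Inserting these bounds and Lemma~\ref{lem:energy} into \eqref{eq:balance}, we obtain
$$DL_{v_0}\leq C\left(\sqrt{D}\log D+\Lambda+\sqrt{\Lambda D\log D}\right).$$
Since $L_{v_0}>0$, this forces $D/\log D\leq C\Lambda$, and the proposition follows.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main 2}(a)]
By Lemma~\ref{lem:Lyapunov}(a) at $v_0$, there is $C_0\geq e^2$ such that $f^{\#}(x)\leq C_0\delta(x,c)\leq C_0$ for all $x$ and all critical points $c$. If $x$ is parabolic of period $m\leq N$, then
$$1=\prod_{i=0}^{m-1}f^{\#}(f^i(x))\leq C_0^N\delta(x,c).$$
So Proposition~\ref{prop:count} applies, with $\Lambda=N\log C_0$, to the set of all parabolic points of period at most $N$. This set therefore has $O(N\log N)$ elements. In particular there are $O(\log N)$ parabolic cycles with period in $(N/2,N]$, and a sum over dyadic intervals gives the bound on the number of cycles.
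\end{proof}

\subsection{Proof of Theorem~\ref{thm:main 2}(b)}
We deal first with cycles of large period.

\begin{proposition}\label{prop:long}
For every $\epsilon>0$ there is $m_0$ such that $M_n(x)\leq 1+d^{2\epsilon n}$ for every parabolic point $x$ of period greater than $m_0$ and every $n\geq 1$.
\end{proposition}
\begin{proof}
We work at $v_0$. A classical point that is not critical lies in an open disk on whose closure $f$ has local degree one. Such points carry $\mu$, so there are finitely many such disks $V_1,\ldots,V_J$ whose union has measure greater than $1-\epsilon$. Let $\xi_j$ be the boundary point of $V_j$. At most $J$ of the components $\Omega(y)$ with $y$ parabolic contain one of the $\xi_j$. Their closures have measure zero, since each consists of Fatou points and finitely many non-classical points. Removing these closures from $\bigcup_jV_j$ leaves an open set $V$ with $\mu(V)>1-\epsilon$.

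Let $y\in V$ be parabolic, say $y\in V_j$. The connected set $\Omega(y)$ does not contain $\xi_j$, so it lies in $V_j$. Hence $w(y)=1$.

Now let $x$ be parabolic of period $m$, and let $Z$ be the union of the conjugates of its cycle. As $\vert Z\vert\geq m$, Corollary~\ref{cor:equidistribution} gives $\vert Z\cap V\vert\geq(1-2\epsilon)\vert Z\vert$ when $m$ is large. So some conjugate cycle has at most $2\epsilon m$ points outside $V$. Conjugation preserves multiplicities, and we may assume that this is the cycle of $x$. If $m\mid n$, Lemma~\ref{lem:boundary degrees} gives $M_n(x)\leq 1+d^{2\epsilon n}$. If $m\nmid n$, then $M_n(x)=0$.
\end{proof}

For the remaining cycles we use the potential of the fixed points of $f^n$. The binary form $F^n(X)\wedge X$ has degree $d^n+1$ and vanishes to order $M_n(y)$ at each $y$. By \eqref{eq:g explicit}, there is a constant $b_{v,n}$ such that the function
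\begin{equation}\label{eq:Phi}
\Phi_{v,n}(u)=\sum_yM_n(y)g_v(u,y)+b_{v,n}\qquad(u\in\Berk_v)
\end{equation}
equals $g_v(f^n(u),u)$ at every classical point $u$ that is not fixed by $f^n$.

\begin{lemma}\label{lem:Phi}
\begin{itemize}
\item[(a)] We have $\sum_vb_{v,n}=0$.
\item[(b)] For each $v$, the functions $\Phi_{v,n}$ are bounded below uniformly in $n$.
\item[(c)] If $\xi$ is a type II point of the Julia set, then $\Phi_{v,n}(\xi)\leq I-\log\diam(\xi)$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $u\in\bP^1(K)$ not fixed by $f^n$ and sum \eqref{eq:Phi} over $v$. By \eqref{eq:global} we get $(d^n+1)\hhat(u)=(d^n+1)\hhat(u)+\sum_vb_{v,n}$, which is (a). Part (b) holds because $g_v$ is bounded below and the classical points are dense. Since $U\geq 0$, at classical points we have
\begin{equation}\label{eq:Phi upper}
\Phi_{v,n}(u)\leq I-\log\delta(f^n(u),u).
\end{equation}
For (c), make an isometric change of coordinate so that $\xi$ lies in the closed unit disk. The function
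$$\delta(f^n(u),u)=\frac{\vert f^n(u)-u\vert}{\max\{1,\vert u\vert\}\max\{1,\vert f^n(u)\vert\}}$$
on classical points has a continuous extension to $\Berk_v$, given by the right-hand side. Its value at $\xi$ is $1$ if $\vert f^n\vert_\xi>1$, and otherwise it is at least $\diam(\xi)$ by Lemma~\ref{lem:not identity}.
\end{proof}

\begin{proposition}\label{prop:neighbor}
Let $y$ be a parabolic point. Suppose that, for some place $v$, the component $\Omega_v(y)$ contains a classical periodic point $y'$ that is not parabolic. Then $M_n(y)=O(n)$.
\end{proposition}
\begin{proof}
Let $m$ and $\lambda$ be the period and the multiplier of $y'$. Since $M_n(y)\leq M_{mn}(y)$, we may assume that $m\mid n$. After an isometric change of coordinate, $y'=0$. Fix a closed disk $B\subset\Omega=\Omega_v(y)$ with center $0$ and radius $r\in(0,1)$. There is $c>0$ with $G_\Omega(\cdot,y)\geq c$ on $B$. For a classical point $u\in B$ not fixed by $f^n$, equations \eqref{eq:Poisson} and \eqref{eq:Phi} and Lemma~\ref{lem:Phi}(b) give
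$$\Phi_{v,n}(u)=\int\Phi_{v,n}\,d\omega_{v,u}+\sum_{x\in\Omega}M_n(x)G_\Omega(u,x)\geq cM_n(y)-C.$$
By \eqref{eq:Phi upper}, we have $\delta(f^n(u),u)\leq e^{C-cM_n(y)}$ for all classical $u\in B$. We may assume that this bound is less than $1$. Then $f^n$ has no pole in $B$, and Cauchy's inequality for $f^n(u)-u$ gives
\begin{equation}\label{eq:lambda}
\vert\lambda^{n/m}-1\vert_v\leq r^{-1}e^{C-cM_n(y)}.
\end{equation}

Let $j$ be prime to $p$. Then $\vert\lambda^j-1\vert_v\geq 1$, unless $\vert\lambda\vert_v=1$ and the residue class of $\lambda$ has a finite order $q$ dividing $j$. In that case $\vert\lambda^j-1\vert_v=\vert\lambda^q-1\vert_v$, which is non-zero because $\lambda$ is not a root of unity. So $\vert\lambda^j-1\vert_v\geq e^{-C}$ for all such $j$. As $\lambda^{jp^a}-1=(\lambda^j-1)^{p^a}$, the left side of \eqref{eq:lambda} is at least $e^{-Cn}$. Hence $M_n(y)=O(n)$.
\end{proof}

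Let $\mathcal P$ denote the set of all parabolic points.

\begin{proposition}\label{prop:short}
For every finite set $Y\subset\mathcal P$ there is $C$ such that
$$\sum_{y\in Y}M_n(y)\leq C\Big(n+\sum_{x\in\mathcal P\setminus Y}M_n(x)\Big)\quad\text{for every $n\geq 1$.}$$
\end{proposition}
\begin{proof}
The statement does not involve $K$, so we may enlarge $K$ and assume $Y\subset\bP^1(K)$; we choose $S$ and $v_0$ anew for the larger field. The points of $Y$ to which Proposition~\ref{prop:neighbor} applies contribute $O(n)$. It therefore suffices to treat the set of the remaining points. So we assume that for $y\in Y$ and every $v$, all classical periodic points in $\Omega_v(y)$ are parabolic.

For $y\in Y$ and a classical point $x$, put
$$\gamma_v(y,x)=\int g_v(\xi,x)\,d\omega_{v,y}(\xi).$$
For $v\notin S$, the measure $\omega_{v,y}$ is the Dirac mass at the Gauss point and $\gamma_v(y,x)=0$. For $v\in S$ we have $\gamma_v(y,x)\geq-C$. By Lemma~\ref{lem:Phi}(c), the integral $\int\Phi_{v,n}\,d\omega_{v,y}$ is at most $0$ for $v\notin S$, and it is bounded above independently of $n$ for $v\in S$. Summing over $v$ and using Lemma~\ref{lem:Phi}(a), we get
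\begin{equation}\label{eq:gamma sum}
\sum_v\sum_xM_n(x)\gamma_v(y,x)\leq C.
\end{equation}
The non-parabolic fixed points $x$ of $f^n$ form a Galois stable set, and $M_n(x)=1$ for each of them. They lie outside $\Omega_v(y)$ for every $v$, so $\gamma_v(y,x)=g_v(y,x)$ by \eqref{eq:Poisson}. Since $\hhat(y)=0$, their total contribution to \eqref{eq:gamma sum} is $0$ by \eqref{eq:global}. It follows that
\begin{equation}\label{eq:gamma Y}
\sum_{v\in S}\sum_{x\in Y}M_n(x)\gamma_v(y,x)\leq CA_n,\quad\text{where}\quad A_n=1+\sum_{x\in\mathcal P\setminus Y}M_n(x).
\end{equation}

Put $M=\sum_{y\in Y}M_n(y)$ and $\sigma_v=\sum_{y\in Y}M_n(y)\omega_{v,y}$, a measure of mass $M$. Let $x,y\in Y$. A point $\xi\in\partial\Omega_v(y)$ is in the Julia set and hence outside $\Omega_v(x)$, so \eqref{eq:Poisson} shows that $\gamma_v(y,x)=\iint g_v\,d\omega_{v,y}\,d\omega_{v,x}$. Multiplying \eqref{eq:gamma Y} by $M_n(y)$ and summing over $y$, we obtain
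\begin{equation}\label{eq:sigma}
\sum_{v\in S}\iint g_v\,d\sigma_v\,d\sigma_v\leq CMA_n.
\end{equation}
On the other hand, \eqref{eq:g} and \eqref{eq:pairing} with $T\to\infty$ give
$$\iint g_v\,d\sigma_v\,d\sigma_v=\int_0^\infty\sum_{B\in\mathcal B_s}\big(\sigma_v(B)-M\mu_v(B)\big)^2\,ds\geq 0.$$
The measure $\sigma_{v_0}$ is supported on a finite set of non-classical points that does not depend on $n$. So there is $s_0$, independent of $n$, such that $\sigma_{v_0}(B)=0$ for all $B\in\mathcal B_s$ with $s>s_0$. The term $v=v_0$ in \eqref{eq:sigma} is thus at least $cM^2$, where
$$c=\int_{s_0}^\infty\sum_{B\in\mathcal B_s}\mu_{v_0}(B)^2\,ds.$$
Since $\mu_{v_0}$ gives positive mass to a compact set of classical points, the integrand is positive for every $s$, and $c>0$. Hence $M\leq CA_n$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main 2}(b)]
By \eqref{eq:Delta} and Lemma~\ref{lem:local}, we have $0\leq\Delta_n\leq\sum_{x\in\mathcal P}M_n(x)$. Let $\epsilon>0$, take $m_0$ from Proposition~\ref{prop:long}, and let $Y$ be the set of parabolic points of period at most $m_0$. By part (a), the map $f^n$ fixes $O(n\log 2n)$ parabolic points. So
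$$\sum_{x\in\mathcal P\setminus Y}M_n(x)=O\big(d^{2\epsilon n}n\log 2n\big),$$
and Proposition~\ref{prop:short} gives the same bound for $\Delta_n$. As $\epsilon$ is arbitrary, the first assertion follows. If $\mathcal P$ is finite, Proposition~\ref{prop:short} with $Y=\mathcal P$ gives $\Delta_n=O(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main 1}}
By \eqref{eq:Delta} we have
\begin{equation}\label{eq:zeta}
(1-z)(1-dz)\zeta_f(z)=\exp\left(-\sum_{n=1}^\infty\frac{\Delta_n}{n}z^n\right).
\end{equation}
If $f$ has no parabolic cycle, then $\Delta_n=0$ for all $n$ by Lemma~\ref{lem:local}. This proves part (a).

Suppose that $f$ has a parabolic cycle. By Theorem~\ref{thm:main 2}(b), the series $\Delta(z)=\sum\Delta_nz^n\in\Z[[z]]$ converges in the open unit disk. So \eqref{eq:zeta} is holomorphic and has no zeros there. Assume that it extends meromorphically across a point of the unit circle. Then so does its logarithmic derivative $-\Delta(z)/z$, and since poles are isolated, $\Delta(z)$ extends holomorphically across some point of the circle. By Theorem~\ref{thm:PC}, it is a rational function whose poles are roots of unity. Hence there are a positive integer $q$ and a polynomial $P$ such that
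$$\Delta_{qn}=P(n)\quad\text{for all large $n$.}$$

Let $\ell\neq p$ be a prime with $\Delta_{q\ell}\neq\Delta_q$. By Lemma~\ref{lem:local}, there is a parabolic cycle, of period $m$ and with multiplier of order $r$, such that $mr\mid q\ell$ and $mr\nmid q$. This cycle has period at most $q\ell$, and it determines $\ell=mr/\gcd(mr,q)$. By Theorem~\ref{thm:main 2}(a), there are only $O((\log N)^2)$ such primes up to $N$. So $\Delta_{q\ell}=\Delta_q$ for infinitely many primes $\ell$, and $P$ is constant.

Now let $m$ and $r$ belong to any one parabolic cycle. Lemma~\ref{lem:local} shows that $\Delta_{qmrp^j}\to\infty$ as $j\to\infty$. This contradiction proves that there is no continuation. Finally, algebraic and D-finite functions have only finitely many singularities, so $\zeta_f$ is neither. \qed

\section{An application to polynomials of degree less than $p$}\label{sec:app}
For polynomials of degree less than $p$, the hypothesis of Theorem~\ref{thm:main 1} takes a simple form, and the bound in Theorem~\ref{thm:main 2}(a) improves to an analogue of Fatou's finiteness theorem. This also lets us determine the tame zeta function
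$$\zeta_f^*(z)=\exp\Big(\sum_{p\nmid n}\frac{N_n(f)}{n}z^n\Big),$$
whose nature for maps that are not dynamically affine is asked about in \cite[Section~1]{BCH20}.

\begin{theorem}\label{thm:polynomial}
Let $f\in k[x]$ have degree $d$ with $2\leq d<p$, and suppose that $f$ is not conjugate to a polynomial in $\Fpbar[x]$.
\begin{itemize}
\item[(a)] The map $f$ has only finitely many parabolic cycles, and $N_n(f)=d^n+O(n)$.
\item[(b)] If $f$ has no parabolic cycle, then $\zeta_f(z)$ is rational. Otherwise it is meromorphic in the open unit disk with the unit circle as a natural boundary.
\item[(c)] Some positive power of $\zeta_f^*(z)$ is a rational function.
\end{itemize}
\end{theorem}

The first step is well known.

\begin{lemma}\label{lem:not PCF}
A polynomial as in Theorem~\ref{thm:polynomial} is not postcritically finite.
\end{lemma}
\begin{proof}
After a conjugation, $f=x^d+a_{d-2}x^{d-2}+\cdots+a_0$. Some $a_j$ is transcendental over $\F_p$, so there is a place $v$ at which $R=\max_j\vert a_j\vert^{1/(d-j)}$ exceeds $1$. Every point with $\vert x\vert>R$ escapes to $\infty$. Suppose that $f$ is postcritically finite, so that its finite critical values have absolute value at most $R<R^d$. Choose $\alpha\in\C_v$ with $\vert\alpha\vert=R$, and let $\varphi$ be the reduction of $\alpha^{-d}f(\alpha x)$. Then $\varphi$ is monic, has no term in $x^{d-1}$, and differs from $x^d$. All its $d-1$ finite critical points are roots of $\varphi$. But if $\varphi$ has $s$ distinct roots, then they account for exactly $d-s$ critical points, because $d<p$. Hence $s=1$ and $\varphi=x^d$, a contradiction.
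\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Part (b) follows from Lemma~\ref{lem:not PCF} and Theorem~\ref{thm:main 1}.

For part (a), we work with classical disks in $\C_{v_0}$, where $v_0$ is as in Section~\ref{sec:proof}. Let $x$ be a parabolic point of period $m$, and write $f^m(x+u)=x+\sum_{j\geq 1}b_ju^j$, so that $\vert b_1\vert=1$. Let $r(x)$ be the largest $r$ such that $\vert b_j\vert r^j\leq r$ for all $j$, and let $E(x)$ be the closed disk with center $x$ and radius $r(x)$. Then $f^m$ maps $E(x)$ onto itself with degree at least $2$, while the iterated images of any larger disk are unbounded. So $E(x)$ is the largest disk around $x$ inside the filled Julia set. Two such disks are therefore equal or disjoint, and $f(E(x))\subset E(f(x))$. Equality holds here because $f^m$ is surjective on $E(f(x))$.

It follows that $f$ has degree at least $2$ on one of the disks $E(f^i(x))$. As $d<p$, the Newton polygon of $f'$ shows that this disk contains a critical point. So there are at most $d-1$ cycles of such disks, and the radii $r(x)$ have a positive lower bound.

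We claim that $\vert x-c\vert\geq r(x)$ for every finite critical point $c$. This is clear if $c\notin E(x)$. If $c\in E(x)$, then $(f^m)'$ vanishes at $c$ and is bounded by $1$ on $E(x)$, so
$$1=\vert(f^m)'(x)\vert\leq\vert x-c\vert/r(x).$$
The parabolic points also form a bounded set, so they stay away from the critical point $\infty$. Hence a single $\Lambda$ works in Proposition~\ref{prop:count} for all Galois stable finite unions of parabolic cycles, and there are only finitely many parabolic points. The estimate for $N_n(f)$ now follows from Theorem~\ref{thm:main 2}(b).

For part (c), let $x_1,\ldots,x_J$ be the parabolic points, and let $e_j$ be the product of the period of $x_j$ and the order of its multiplier. By Lemma~\ref{lem:local}, for $p\nmid n$ we have
$$N_n(f)=d^n+1-\sum_{j:\ e_j\mid n}\big(M_{e_j}(x_j)-1\big).$$
Summing the resulting logarithmic series gives
$$\zeta_f^*(z)=\frac{\big((1-z^p)(1-d^pz^p)\big)^{1/p}}{(1-z)(1-dz)}\prod_{j:\ p\nmid e_j}\left(\frac{1-z^{e_j}}{(1-z^{pe_j})^{1/p}}\right)^{(M_{e_j}(x_j)-1)/e_j},$$
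and a positive power of this function is rational.
\end{proof}

\end{document}
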